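\documentclass[aps,nofootinbib]{revtex4}
\usepackage{amsmath,amsfonts}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\ve}{\varepsilon}
\begin{document}

\title{Effective null Raychaudhuri equation at a curvature singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The null Raychaudhuri equation of a spacetime with a limit length $L$, as
described by the qmetric, is extended to congruences whose vertex is taken
to the end of an incomplete geodesic, where curvature may diverge. For
small $L$, the effective expansion and its rate of change have finite
limits there if and only if conjugate points do not accumulate at the end.
This covers the geodesic of Penrose's theorem. Under null convergence, the
expansion and the cross-sectional area obey sharp bounds in which curvature
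does not appear.

The effective shear, Ricci and Weyl terms are also obtained separately.
For a regular effective parameterization, the effective tidal forces stay
bounded exactly when the classical Weyl term does, however the Ricci term
diverges. At the Schwarzschild singularity no parameterization makes them
bounded. A change in the transverse part of the qmetric, which leaves
expansion and area as they are, removes this obstruction.
\end{abstract}

\maketitle

A lower limit $L$ to the distance between events can be built into a
continuous description of spacetime by replacing the metric $g_{ab}$ with a
bitensor $q_{ab}(p,P)$, the qmetric, which depends on a base point $P$ and
a field point $p$ \cite{KotE,KotF,StaA}. Pesci carried the construction
over to null separations \cite{PesL} and applied it to the light cone of
$P$ \cite{PesR}. He found that the effective expansion and its rate of
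change stay finite when $p\to P$, and that the effective cross-sectional
area does not vanish. From this, and from the example of a spherical shell
of photons, he argued that singularities are avoided.

Chakraborty, Kothawala and Pesci \cite{CKP} then treated null and non-null
congruences together, and pointed out two limitations. First, $P$ has to
be a regular point, not too close to a singularity, since one has to assume
that no focal point occurs within a distance $L$ and then rely on a Taylor
series for the van Vleck determinant. Second, the effective shear and Ricci
terms of the equation are obtained only through their sum. The aim of this
note is to remove both limitations, and so to decide which singularities
the qmetric makes finite.

Singularity avoidance has been studied in many other settings, for
instance in loop quantum gravity and cosmology \cite{AshA,BojB} and through
Bohmian trajectories \cite{DasA}. Within the qmetric approach, Kothawala
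\cite{KotS} has reported that some curvature quantities become finite in
Friedmann models, and has identified the lack of exact expressions for the
world function and the van Vleck determinant as the obstacle to going
further. Mayank and Kothawala \cite{MaK} have since derived
representations of the world function which apply near Friedmann and
Bianchi singularities. Here no symmetry is assumed, and neither biscalar
has to be computed. We use instead the index form and the principal
solution of the Jacobi equation. These tools are classical
\cite{Har,Gre,BEE}, and we rederive the few facts needed. What is new is
their consequences for the qmetric, marked (I)--(V) below.

Let spacetime have dimension $D\ge4$, and put $n=D-2$. Let $\gamma$ be a
null geodesic through $P$, with tangent $l^a$ and affine parameter $\lambda$
counted from $P$. Its normalization is fixed once and for all by an
observer parallelly transported along $\gamma$. The qmetric replaces
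$\lambda$ with $\tl=f(\lambda)$. We assume only that $f$ is continuous,
that $f(0)=L$, and that $f$ is $C^2$ with $f'>0$ for $\lambda>0$. On the
light cone $\Gamma$ of $P$ one has \cite{PesL,CKP}
\begin{equation}\label{q}
 q_{ab}=A\,h_{ab}-\frac1\alpha\, l_{(a}m_{b)},\qquad
 \alpha=\frac1{f'},\qquad
 A=\frac{\tl^2}{\lambda^2}\Big(\frac{\Delta}{\Delta_S}\Big)^{2/n}.
\end{equation}
Here $m^a$ is null with $m^al_a=-2$, and $h_{ab}=g_{ab}+l_{(a}m_{b)}$ is the
transverse metric. $\Delta$ and $\Delta_S$ are the van Vleck determinants
at $p$ and at the point $\tilde p$ of $\gamma$ with parameter $\tl$. (The
normalization in \cite{PesR} is an earlier one, in which $\alpha^2$ and $A$
are called $\alpha_\gamma$ and $A^*_\gamma$. The effective expansion is the
same.) If $l_a$ is extended off $\Gamma$ as a null gradient, the relation
$q^{ab}l_b=\alpha l^a$ shows that it is a null gradient for $q_{ab}$ too.
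Thus $\Gamma$ is null for $q_{ab}$, and $\tl$ is affine on its generators.
A tilde on any other quantity will mean its classical value at $\tilde p$.

Take an orthonormal transverse frame $e^a_A$, $A=1,\dots,n$, parallel along
$\gamma$. The tidal matrix is
\[
 K_{AB}=R_{acbd}\,e^a_Al^ce^b_Bl^d,\qquad
 K=\frac{\R}{n}\Id+C,\qquad \R=R_{ab}l^al^b ,
\]
and its trace-free part $C$ consists of components of the Weyl tensor. The
deviation vectors of $\Gamma$ are given by the matrix $J$ which solves
$J''+KJ=0$ with $J=0$ and $J'=\Id$ at $P$, and $\Delta=\lambda^n/\det J$
\cite{Vis}. The matrix $B=J'J^{-1}$ is symmetric and obeys
\begin{equation}\label{ric}
 B'+B^2+K=0,\qquad B=\frac\theta n\Id+\sigma ,
\end{equation}
with $\theta=(\ln\det J)'$ the expansion and $\sigma$ the shear. The trace
and the trace-free part (TF) of (\ref{ric}) are the Raychaudhuri and Sachs
equations,
\begin{equation}\label{opt}
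 \theta'=-\frac{\theta^2}{n}-|\sigma|^2-\R,\qquad
 \sigma'=-\frac2n\theta\sigma-(\sigma^2)^{\rm TF}-C .
\end{equation}
We write $|\sigma|^2=\tr\,\sigma^2$, and $\|\cdot\|$ for the operator norm.

Our first step is to find the effective form of each term in (\ref{opt}).
In terms of $J$,
\begin{equation}\label{A}
 A=\Big(\frac{\det\tilde J}{\det J}\Big)^{2/n}
  =\exp\Big(\frac2n\int_p^{\tilde p}\theta\,d\lambda\Big).
\end{equation}
The frame $A^{-1/2}e^a_A$ is orthonormal for $q_{ab}$, and in it the
deviation vectors are given by $[J]_q=\sqrt A\,J$. Hence
\begin{equation}\label{Bq}
 [B]_q=\frac{d[J]_q}{d\tl}\,[J]_q^{-1}
 =\frac{\tilde\theta}{n}\Id+\alpha\sigma .
\end{equation}
The generators of a null hypersurface have no twist, so an antisymmetric
part in (\ref{Bq}) could only come from a rotation of the frame. There is
none, and the frame is therefore parallel for $q_{ab}$, up to irrelevant
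multiples of $l^a$. The effective tidal matrix is then
$[K]_q=-d[B]_q/d\tl-[B]_q^2$. It is the same for every extension of
$q_{ab}$ off $\Gamma$ in which $\tl$ is affine. Using $d/d\tl=\alpha\,
d/d\lambda$, and (\ref{opt}) at $p$ and at $\tilde p$, we get
\begin{align}
 [\theta]_q&=\tilde\theta,\qquad
 \Big[\frac{d\theta}{d\lambda}\Big]_q
   =-\frac{\tilde\theta^2}{n}-|\tilde\sigma|^2-\tilde\R,\qquad
 [\sigma]_q=\alpha\sigma, \label{thq}\\
 [\R]_q&=\tilde\R+|\tilde\sigma|^2-\alpha^2|\sigma|^2, \label{Rq}\\
 [C]_q&=-\frac{d[\sigma]_q}{d\tl}-\frac2n\tilde\theta\,[\sigma]_q
        -\big([\sigma]_q^2\big)^{\rm TF} \label{Cq1}\\
 &=\alpha^2C+\alpha\Big[\frac2n\big(\alpha\theta-\tilde\theta\big)
        -\alpha'\Big]\sigma . \label{Cq2}
\end{align}
The first two relations in (\ref{thq}) are those of \cite{PesR}. The
scaling of the shear is implicit in the extrinsic curvatures of
\cite{KotG,PesS}, and a term $\alpha^2|\sigma|^2$ occurs in the Ricci
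biscalar of \cite{StaA}. Note that the expansion is read at $\tilde p$, but
the shear is read at $p$. The term $\alpha^2|\sigma|^2$ cancels in the sum
$|[\sigma]_q|^2+[\R]_q$, so the limits computed in \cite{PesR,CKP} do not
see it.

This has consequences already at a regular $P$, with no conjugate point
within a distance $L$. Denote the limit $\lambda\to0$ by $[\,\cdot\,]_0$,
and let $f$ be smooth up to $\lambda=0$. From
$J=\lambda\Id-\lambda^3K_P/6-\lambda^4K'_P/12+O(\lambda^5)$ we have
\begin{equation}\label{tay}
 \theta=\frac n\lambda+O(\lambda),\qquad
 \sigma=-\frac\lambda3\,C_P-\frac{\lambda^2}{4}\,C'_P+O(\lambda^3).
\end{equation}
If $f'(0)>0$, then $[\sigma]_0=0$, $[\R]_0$ is the value of $\R+|\sigma|^2$
at $\lambda=L$, and $[C]_0=C_P/(3f'(0)^2)$. If $f'(0)=f''(0)=0$, then
$[\sigma]_q$ and $[\R]_q$ diverge whenever $C_P\ne0$. If
$f'(0)=0\ne f''(0)$ and $C_P=0$, equation (\ref{Cq1}) gives
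$[C]_q=C'_P/(4f''(0)^2\lambda)+O(1)$. We conclude:

(I) {\it For smooth $f$, all terms of the effective optical equations have
finite limits at such regular points, in every spacetime, if and only if
$f'(0)\neq0$.}

The choice $f=\sqrt{\lambda^2+L^2}$, which corresponds to the customary
shift of squared distances by $L^2$, fails this test. For any $C_P$ it
gives
\begin{equation}\label{std}
 [\sigma]_0=-\frac L3\,C_P,\qquad
 [C]_q=\frac{L^2}{4\lambda}\,C'_P+O(1),
\end{equation}
a divergence (integrable in $\tl$) where the classical geometry is smooth.

We now let the base point approach a singularity. Let $\gamma(s)$ be given
for $0<s<\Lambda$, with $s$ affine and $L<\Lambda<\infty$. Nothing is
assumed about the limit $s\to0$: $\gamma$ may have no endpoint, and $K$ may
diverge. The parameter $s$ may run to the future or to the past. We put
\[
 P=\gamma(\ve),\qquad p=\gamma(\ve+\lambda),\qquad
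 \tilde p=\gamma(\ve+\tl),
\]
and write $J_\ve(s)$, $B_\ve(s)$ for the matrices based at $P$. Two
conditions will be used:
\begin{itemize}
\item[(N)] no two points of $\gamma$ with $0<s<\Lambda$ are conjugate;
\item[(E)] $\R\ge0$ along $\gamma$ (null convergence).
\end{itemize}

Assume (N), so that $B_\ve$ is finite on $(\ve,\Lambda)$. For a continuous,
piecewise smooth $X(t)\in\mathbb R^n$, equation (\ref{ric}) gives
\[
 |X'|^2-X^TKX=|X'-B_\ve X|^2+(X^TB_\ve X)' .
\]
We integrate this from $\ve$ to $s$ with $X(\ve)=0$. The boundary term at
$\ve$ vanishes, since $B_\ve\sim\Id/(t-\ve)$ and $X=O(t-\ve)$. Thus, for
every vector $v$,
\begin{equation}\label{var}
 v^TB_\ve(s)\,v=\min_{X(\ve)=0,\;X(s)=v} I_{\ve,s}[X],\qquad
 I_{a,b}[X]=\int_a^b\big(|X'|^2-X^TKX\big)\,dt ,
\end{equation}
the minimum being attained at $X=J_\ve(t)J_\ve(s)^{-1}v$.

Three consequences follow. A trial field on $[\ve,s]$ can be extended by
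zero to smaller $t$, so $B_\ve(s)$ is non-increasing, as a quadratic form,
when $\ve$ decreases. Next, for $\ve\le a<s$, take $X=0$ up to $a$ and
linear on $[a,s]$; this bounds $B_\ve(s)$ from above. Last, for
$s<b<\Lambda$, continue the minimizer linearly from $v$ at $s$ to $0$ at
$b$. The resulting field has $I_{\ve,b}\ge0$, by (\ref{var}) with $v=0$,
and this bounds $B_\ve(s)$ from below. The two bounds read
\begin{equation}\label{two}
 -\frac{\Id}{b-s}+\int_s^b\Big(\frac{b-t}{b-s}\Big)^2K\,dt
 \;\le\;B_\ve(s)\;\le\;
 \frac{\Id}{s-a}-\int_a^s\Big(\frac{t-a}{s-a}\Big)^2K\,dt .
\end{equation}
Neither side depends on $\ve$, or on the curvature at $t<a$.

Being monotone and bounded, $B_\ve(s)$ has a limit $B_*(s)$ as $\ve\to0$.
On compact subintervals of $(0,\Lambda)$ the $B_\ve$ are uniformly bounded,
and by (\ref{ric}) so are their derivatives. The convergence is therefore
uniform there. By (\ref{ric}) again the derivatives converge uniformly, and
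$B_*$ solves (\ref{ric}). Now (\ref{A})--(\ref{Cq2}) involve the congruence
only through $B_\ve$. Hence the qmetric along $\gamma$, and all its optical
quantities, have limits as $\ve\to0$ at fixed $\lambda>0$. This defines
them for a base point at the singularity, even where $\Delta$ and $\Delta_S$
separately have no finite limit.

Moreover, $\ve+\tl\to L$ when $\ve$ and $\lambda$ tend to zero, in any order
or together. Denoting this joint limit by $[\,\cdot\,]_*$, we obtain
\begin{equation}\label{lim}
 [\theta]_*=\theta_*(L),\qquad
 \Big[\frac{d\theta}{d\lambda}\Big]_*=\theta_*'(L).
\end{equation}
To estimate these, take $0<d<\min(L,\Lambda-L)$, and let $\kappa$ be the
maximum of $\|K\|$ on $[L-d,L+d]$. Then (\ref{two}) and (\ref{ric}) give
\begin{equation}\label{est}
 \big|[\theta]_*\big|\le n\Big(\frac1d+\frac{\kappa d}{3}\Big),\qquad
 \Big|\Big[\frac{d\theta}{d\lambda}\Big]_*\Big|
 \le n\Big(\frac1d+\frac{\kappa d}{3}\Big)^2+n\kappa .
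\end{equation}

Suppose on the contrary that every interval $(0,\delta)$ contains a
conjugate pair. There are then infinitely many disjoint intervals in
$(0,L)$, each with a conjugate pair in its interior. Each of them carries a
field which vanishes at its ends and has $I<0$ \cite{BEE}. So the number of
negative eigenvalues of $-d^2/ds^2-K$ on $[\ve,\ve+L]$, with Dirichlet
conditions, tends to infinity as $\ve\to0$. This number is finite for each
$\ve$, and the eigenvalues depend continuously on $\ve$. Zero must then be
an eigenvalue for a sequence $\ve_k\to0$, which means that
$\det J_{\ve_k}(\ve_k+L)=0$. The effective area is proportional to
$|\det\tilde J|$ (we take $|\Delta|$ in (\ref{q}) beyond conjugate points).
For these base points it vanishes as $\lambda\to0$, and its logarithmic
derivative $[\theta]_q$ is unbounded. We have proved:

(II) {\it Under (N), the effective expansion and its rate of change have
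the finite limits (\ref{lim}) at the end of $\gamma$, for every $f$ and with
no restriction on the growth of curvature. If instead conjugate pairs
accumulate at the end, then for every $L$ the effective congruence has
caustics for base points arbitrarily close to it.}

If conjugate pairs do not accumulate, (N) holds for some $\Lambda$. The
alternative in (II) is thus exhaustive for small $L$.

When (E) holds as well, curvature drops out of the bounds. Taking the trace
of (\ref{two}) with $a=\ve$ and $b\to\Lambda$, we get
\begin{equation}\label{cmp}
 -\frac{n}{\Lambda-s}\le\theta_\ve(s)\le\frac{n}{s-\ve} .
\end{equation}
The effective area $[\mathcal A]_q$ of a thin beam satisfies
$d\ln[\mathcal A]_q/d\tl=\theta_\ve(\ve+\tl)$. Therefore, for
$L<\tl<\Lambda$,
\begin{equation}\label{sharp}
 -\frac{D-2}{\Lambda-L}\le[\theta]_*\le\frac{D-2}{L},\qquad
 \frac{[\mathcal A]_*}{[\mathcal A]_q(\lambda)}
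 \ge\Big(\frac{L}{\tl}\Big)^{D-2}.
\end{equation}
By (\ref{cmp}), the upper bound on the expansion and the bound on the area
hold for each $\ve>0$ too.

The bounds are sharp. Suppose $\theta_*(L)=n/L$. Since $\theta_*$ is
non-increasing, it is positive on $(0,L]$. There $u=n/\theta_*$ obeys
$u'=1+n(|\sigma_*|^2+\R)/\theta_*^2\ge1$ and $u(L)=L$, so $u\le s$. But
$u\ge s$ by (\ref{cmp}). Hence $u=s$, $\sigma_*=0$ and $\R=0$, that is
$B_*=\Id/s$ and $K=0$ on $(0,L]$. Conversely, $K=0$ saturates the upper
bound and the area bound. For the lower bound, recall that any symmetric
$K(s)$ is the tidal matrix of a plane wave. Choose $K=-(j''/j)\Id$, with
$j$ smooth and concave, equal to $s$ near $0$ and to a positive multiple of
$\Lambda-s$ for $s\ge L$. Then (E) holds, (N) holds by Sturm's theorem, and
$\theta_*(L)=-n/(\Lambda-L)$.

We should check that this finiteness is due to $L$, that is, that the
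limiting classical beam does focus at $s=0$. Let $J_*'=B_*J_*$ with
$J_*(L)=\Id$, and put $w=(\det J_*)^{1/n}$. By (\ref{opt}),
$nw''=-(|\sigma_*|^2+\R)\,w$, so $w$ is concave and has a limit $w(0)\ge0$.
Suppose $w(0)>0$. Concavity gives $sw'(s)\le w(s)-w(0)$, and an integration
by parts then shows that $\int_0^Ls|w''|\,ds$ is finite. So is
$\int_0^Ls|\sigma_*|^2ds$, and by Schwarz's inequality
$\int_s^L|\sigma_*|\le c\sqrt{\ln(L/s)}$ for some constant $c$. From
$(wJ_*^{-1})'=-wJ_*^{-1}\sigma_*$ we get
$\|wJ_*^{-1}\|\le\exp\big(c\sqrt{\ln(L/s)}\big)$, which is square integrable.
Hence
\[
 Q_\ve(s)=\int_\ve^s(J_*^TJ_*)^{-1}dt
\]
stays bounded at $s=L$ as $\ve\to0$. However, substitution in the Jacobi
equation shows that $J_\ve(s)=J_*(s)Q_\ve(s)J_*^T(\ve)$, which gives
$B_\ve(L)-B_*(L)=Q_\ve(L)^{-1}$. The left side tends to zero, a
contradiction. So $w(0)=0$, and since $\theta_*=nw'/w$ is monotone, it tends
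to $+\infty$.

(III) {\it Under (N) and (E), the classical beam with vertex at the end of
$\gamma$ has vanishing area and infinite expansion there. The effective
beam obeys the sharp, curvature-independent bounds (\ref{sharp}).}

These conditions are supplied by Penrose's theorem \cite{Pen,HawE}. Assume
null convergence, a non-compact Cauchy surface, and a closed trapped surface
$\mathcal T$. The proof of the theorem shows that $\partial J^+(\mathcal T)$
is closed and non-compact, while its generators have bounded affine length.
Take a sequence of its points with no accumulation point. The corresponding
null normals at $\mathcal T$ have a convergent subsequence. The limit is
tangent to a future-inextendible geodesic of finite affine length $\Lambda$
which stays in $\partial J^+(\mathcal T)$. This geodesic is achronal, so it
has no conjugate pair in its interior (\cite{HawE}, Proposition 4.5.12).
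Counting $s$ backwards from its end, (N) and (E) hold. Provided
$L<\Lambda$, (II) and (III) thus apply to the incomplete geodesic produced
by the theorem, whatever the nature of the singularity.

We turn to the effective curvature. Call $[K]_q$ {\it bounded} if, for some
$\delta>0$, it is bounded uniformly over $0<\ve,\lambda\le\delta$. Under
(N), all quantities with a tilde are bounded in this sense, by (\ref{two}).

Suppose first that (N) and (E) hold, that $|C|\le C_0$ near $s=0$, and that
$f$ is $C^2$ up to $\lambda=0$ with $f'(0)>0$. For $s\le\Lambda/2$,
(\ref{cmp}) gives $\theta_\ve\ge-2n/\Lambda$ and $|\theta_\ve|\le
n/\lambda$. By (\ref{opt}), $y=|\sigma_\ve|$ then satisfies, wherever it is
non-zero,
\[
 y'\le C_0+\frac{4y}{\Lambda}+y^2 ,
\]
and $y=0$ at $P$. As long as $y\le1/\Lambda$, the right side is at most
$c_1=C_0+5/\Lambda^2$. So $y\le c_1\lambda$ for small $\lambda$, uniformly in
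$\ve$, and both $\sigma$ and $\theta\sigma$ are bounded. Since $\alpha$ and
$\alpha'$ are bounded, so are (\ref{Rq}) and (\ref{Cq2}). No upper bound on
$\R$ has been used.

Conversely, suppose that (N) holds, that $[K]_q$ is bounded, and only that
$f'\le F$ near $0$. Equation (\ref{Rq}) gives $|[\sigma]_q|\le M_1$, and
then (\ref{Cq1}) gives $|d[\sigma]_q/d\tl|\le M_2$, with constants
independent of $\ve$. At fixed $\ve$, by (\ref{tay}),
$[\sigma]_q=-(\lambda/f')\,\big(C_P/3+O(\lambda)\big)$. Let
$\mu=\limsup_{\lambda\to0}\lambda/f'$. If $\mu>0$, then
$|C_P|\le3M_1/\mu$. If $\mu=0$, then $[\sigma]_q\to0$, so that
$|[\sigma]_q|\le M_2(f-L)\le M_2F\lambda$. This gives $|\sigma|\le
M_2F^2\lambda$, and so $|C_P|\le3M_2F^2$. In both cases $C$ is bounded near
$s=0$.

Finally, assume (N), let $f$ be arbitrary, and put the base point at the
singularity. Since $|[\sigma]_q|\,d\tl=|\sigma_*|\,d\lambda$, the total shear
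does not depend on $f$. If it is infinite, then
$\int|[\sigma]_q|^2d\tl=\infty$ by Schwarz's inequality, because the range
of $\tl$ is finite. Equation (\ref{Rq}) then gives
\begin{equation}\label{nogo}
 \int_0|\sigma_*|\,ds=\infty\quad\Longrightarrow\quad
 \int_L[\R]_q\,d\tl=-\infty .
\end{equation}
Collecting the three arguments:

(IV) {\it Assume (N) and (E). If $f$ is $C^2$ up to $0$ with $f'(0)>0$, the
effective tidal matrix is bounded if and only if the classical Weyl term $C$
is bounded. If $C$ is unbounded, no $f$ with bounded derivative makes
$[K]_q$ bounded. If the total shear is infinite, no $f$ at all does, and
effective null convergence is violated by an infinite amount.}

The limits can be computed when
\begin{equation}\label{pow}
 s^2K(s)\to\diag(k_1,\dots,k_n)\qquad(s\to0).
\end{equation}
Blau, Borunda, O'Loughlin and Papadopoulos \cite{BlaA,BlaB} found this
behaviour to be universal for singularities of power-law type which obey
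the dominant energy condition without saturating it. For a constant $k$,
the equation $j''+kj/s^2=0$ oscillates near $0$ if $k>1/4$. If $k<1/4$, its
solution with vertex at $\ve$ is
\begin{equation}\label{eul}
 j_\ve(s)=\frac{\ve^{1-p}s^p-\ve^ps^{1-p}}{2p-1},\qquad
 p=\frac12+\sqrt{\frac14-k},
\end{equation}
and $j_\ve'/j_\ve\to p/s$ as $\ve\to0$.

If some $k_A$ exceeds $1/4$, trial fields along $e_A$ make $I$ negative in
every $(0,\delta)$. By (\ref{var}), conjugate pairs then accumulate. The
plane wave $K=\Id/s^2$ is an example, and it obeys (E). If all $k_A<1/4$,
Hardy's inequality $\int|X'|^2\ge\int|X|^2/4s^2$ makes $I$ positive near
$s=0$, so (N) holds for small $\Lambda$. For any small $\eta>0$, $K$ lies
between $\diag(k_A\pm\eta)/s^2$ near $s=0$, and by (\ref{var}) $B_\ve$
decreases when $K$ increases. Comparison with (\ref{eul}) gives
$sB_*\to\diag(p_A)$, with $p_A=\frac12+\sqrt{\frac14-k_A}$. Then
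(\ref{ric}) gives $s^2B_*'\to-\diag(p_A^2+k_A)=-\diag(p_A)$. Hence, as
$L\to0$,
\begin{equation}\label{uni}
 L\,[\theta]_*\to\sum_Ap_A,\qquad
 L^2\Big[\frac{d\theta}{d\lambda}\Big]_*\to-\sum_Ap_A .
\end{equation}
At a regular point the coefficient is $D-2$ \cite{PesR}. Here it exceeds
$(D-2)/2$, and under (E) it is at most $D-2$. Unless all $k_A$ are equal,
$s|\sigma_*|$ has a non-zero limit, and (\ref{nogo}) applies.

Equation (\ref{eul}) also shows why the area in (\ref{sharp}) is referred to
another section of the same beam. The area per unit solid angle at $P$,
used in \cite{PesR}, is $\det J_\ve(\ve+L)$. For an exact power law it
scales as $\ve^{\,n-\sum p_A}$, and so it can vanish at the singularity
while the ratio in (\ref{sharp}) does not.

Consider two examples in $D=4$. In a flat radiation-filled Friedmann
universe, $s\propto t^{3/2}$, and spatial translations give Jacobi fields
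proportional to $t^{1/2}\propto s^{1/3}$. Thus $K=2\,\Id/(9s^2)$ exactly,
$p_A=2/3$, and there is no shear. For every $f$, at the big bang,
\[
 [\theta]_*=\frac{4}{3L},\qquad [\R]_*=\frac{4}{9L^2},\qquad [C]_*=0 .
\]

In Schwarzschild spacetime, a null geodesic with energy $E$ and angular
momentum $\ell\ne0$ has $r'^2=E^2-\ell^2(1-2M/r)/r^2$ and $\phi'=\ell/r^2$.
Tilting the orbital plane gives the Jacobi field $r\sin\phi$, which obeys
$j''=-3M\ell^2r^{-5}j$. Reflection symmetry and $\R=0$ then give
$K=3M\ell^2r^{-5}\diag(1,-1)$. Near $r=0$ one has
$r^5\sim25M\ell^2s^2/2$, so that $k_A=\pm6/25$, as in \cite{BlaA}, and
$p_A=3/5,\ 6/5$. Therefore
\begin{equation}\label{schw}
 [\theta]_*\sim\frac{9}{5L},\qquad
 \Big[\frac{d\theta}{d\lambda}\Big]_*\sim-\frac{9}{5L^2}
 \qquad(L\to0),
\end{equation}
independently of $M$, $E$ and $\ell$. On the other hand, with the base
point at $r=0$,
\[
 [\R]_q=|\tilde\sigma|^2-\frac{9}{50}\,\frac{1+o(1)}{\lambda^2f'^2}
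 \qquad(\lambda\to0),
\]
which is unbounded below for every $f$, although the spacetime is empty.
The effective beam keeps a finite area, but its two axes behave as
$\lambda^{\pm3/10+o(1)}$. It is still crushed in one direction, and
stretched without limit in the other.

The cause of this failure is the form of (\ref{q}). A scalar $A$ can correct
the area of the beam but not its shape. (That a conformal factor can absorb
a Ricci singularity but not a Weyl one is familiar from isotropic
singularities \cite{GoW}.) The existence of $L$ does not force this form,
because the condition on the d'Alembertian which fixes $A$ is imposed only
in maximally symmetric spacetimes \cite{StaA,PesL}, where light cones have
no shear. Consider then
\begin{equation}\label{qhat}
 \hat q_{ab}=(T^TT)_{AB}\,e^A_ae^B_b-\frac1\alpha\,l_{(a}m_{b)},\qquad
 T=\tilde JJ^{-1}.
\end{equation}
We have $\hat q^{ab}l_b=\alpha l^a$, so $\tl$ is again affine. We have
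$\det(T^TT)=A^n$, so areas are unchanged. When $\sigma=0$ along $\gamma$,
$T=\sqrt A\,\Id$ and $\hat q_{ab}=q_{ab}$, so the condition on the
d'Alembertian is met. Since $T$ propagates $\xi'=B_\ve\xi$ from $p$ to
$\tilde p$, it has a limit as $\ve\to0$ under (N).

The frame $e^a_B(T^{-1})_{BA}$ is orthonormal for $\hat q_{ab}$, and in it
the deviation vectors are given by $TJ=\tilde J$. The matrix
$(d\tilde J/d\tl)\tilde J^{-1}=\tilde B$ is symmetric, so the frame is
parallel, as before. It follows that
\begin{equation}\label{hat}
 [B]_{\hat q}=\tilde B\to B_*(L),\qquad [K]_{\hat q}=\tilde K\to K(L)
\end{equation}
in the joint limit. Thus:

(V) {\it The bitensor (\ref{qhat}) meets the requirements which define the
null qmetric, and has the same effective expansion, rate of change and area.
Under (N), its shear, Ricci and Weyl terms all have finite limits at the
singularity, for every $f$. It preserves null convergence, and it preserves
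$\R=0$.}

Geometrically, the transverse part of (\ref{qhat}) is the pull-back of the
classical one under $p\mapsto\tilde p$. The effective cone is the classical
cone with its first stretch of length $L$ removed. This extends to curved
spacetime a property known for the qmetric of flat spacetime
\cite{KotE,KotF}.

The derivations of (I)--(V) use only the Jacobi equation, and so they hold
for timelike geodesics as well. One takes $n=D-1$, proper time for
$\lambda$, the qmetric $-d\tl^2+Ah$ of \cite{StaA}, and the trace-free part
of the tidal matrix for $C$. Radial fall into the Schwarzschild singularity
was singled out in \cite{CKP} as a case beyond any Taylor expansion. There
$K=Mr^{-3}\diag(-2,1,1)$ and $r^3\sim9Ms^2/2$, so $p_A=4/3,\,2/3,\,2/3$.
Hence $[\theta]_*\sim8/(3L)$, and (\ref{nogo}) applies again. The timelike
case also shows that (\ref{qhat}) has a price. Its analogue is the pull-back
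of the whole metric, so its Ricci biscalar is $R(\tilde p)$. At a regular
point this tends to $R(P)$ when $\lambda\to0$ and $L\to0$, and the residual
term in $R_{ab}t^at^b$ found in \cite{KotF,StaA} is lost.

We close with the scope of these results. They are kinematical: $g_{ab}$ is
given, and no modified field equations are used, in contrast with
\cite{AshA,BojB}. The statements of boundedness concern the tidal
components of curvature along $\gamma$, and do not imply geodesic
completeness. The statements of unboundedness need no such reservation,
since one unbounded component in a parallel frame is already a curvature
singularity. Within these limits, the finite expansion and area of
\cite{PesR,CKP} extend to the singularity itself, and in particular to the
one predicted by Penrose's theorem. They do not by themselves imply finite
curvature. The spherical collapse considered in \cite{PesR} has $C=0$ along
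the generators, and lies on the favourable side of (IV). Where the Weyl term
diverges as it does inside a Schwarzschild black hole, the limit length has
to act on the shape of the beam as well as on its area.

\end{document}
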